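\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ques}[lem]{Question}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\tc}{t_{\mathrm c}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\1}{\mathbf 1}
\newcommand{\md}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}
\title{Monotonicity of the critical time in constrained-degree percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In constrained-degree percolation the edges of $\bbZ^d$ ring at independent uniform times, and a ringing edge opens unless one of its endpoints already has $\kappa$ open edges. Raising $\kappa$ can close edges, so the usual coupling does not compare different constraints.

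We prove that the critical time is nevertheless non-increasing in $\kappa$, in every dimension $d\ge3$. This was conjectured by do Amaral, Atman and de Lima and by Hartarsky and de Lima. More precisely, we show that the percolation probability is non-decreasing in $\kappa$ up to an explicit time, and that all models with $\kappa\ge4$ percolate by that time.

The proof uses a martingale criterion for Bernoulli percolation, which gives $\pc(\bbZ^4)\le0.2246$ and $\pc(\bbZ^5)\le0.1497$.
\end{abstract}

\section{Introduction}
\subsection{Model}
Fix a positive integer $\kappa$ and give the nearest-neighbour edges of $\bbZ^d$ independent clocks $U_e$, uniform on $[0,1]$. All edges start closed. At time $U_e$ the edge $e$ opens, provided that each of its endpoints has fewer than $\kappa$ open edges. Otherwise it stays closed forever. Almost surely there is no infinite path with decreasing clocks, so the process is well defined and is the limit of the same process on large boxes.

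Let $\theta^\kappa(t)$ be the probability that the origin lies in an infinite open cluster at time $t$. The \emph{critical time} is
\[\tc^\kappa(d)=\inf\{t\in[0,1]:\theta^\kappa(t)>0\},\qquad\inf\varnothing=\infty.\]
For $\kappa\ge2d$ the model is Bernoulli bond percolation and $\tc^\kappa(d)=\pc(\bbZ^d)$.

\subsection{Related Works}
The model goes back to Teodoro's thesis. De Lima, Sanchis, dos Santos, Sidoravicius and Teodoro \cite{LSSST} proved that $1/2<\tc^3(2)<1$ and that $\tc^2(d)=\infty$ for all $d$. Hence the critical time is monotone in $\kappa$ on the square lattice, where only one constraint is nontrivial. Hartarsky and de Lima \cite{HL} showed that $\tc^\kappa(d)\le1.7/d$ for $10\le\kappa<2d$ and that $\tc^5(3)\le0.62$. Uniqueness of the infinite cluster is treated in \cite{APSST}, and Hartarsky and Silva \cite{HS} proved that the phase transition is sharp. For the mean-field version of the model see \cite{RSW}.

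None of these results compares two nontrivial constraints on $\bbZ^d$. Do Amaral, Atman and de Lima \cite{AAL} conjectured that $\tc^\kappa(d)$ is monotone in $\kappa$, and the problem appears as Conjecture 4.2 in \cite{HL}. The effect is small: the simulations of \cite{AAL} give $0.2777$, $0.2513$, $0.2489$ and $0.2488$ for $d=3$ and $\kappa=3,4,5,6$, and for $d=4$ they do not separate $\kappa=6,7,8$.

\subsection{Results}
Our main result is the conjecture.

\begin{thm}\label{th:main}
For all $d\ge3$ and $\kappa\ge1$ we have $\tc^{\kappa+1}(d)\le\tc^\kappa(d)$.
\end{thm}

It follows from two statements about an explicit time. Set
\[T_3=\frac12,\qquad T_d=\frac{3}{5(d-2)}\quad(d\ge4),\qquad t_*=1-e^{-T_d}.\]

\begin{thm}\label{th:mono}
For all $d\ge3$, $\kappa\ge3$ and $t\le t_*$ we have $\theta^{\kappa+1}(t)\ge\theta^\kappa(t)$.
\end{thm}

\begin{thm}\label{th:upper}
For all $d\ge3$ we have $\theta^4(t_*)>0$.
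\end{thm}

Together they give $\tc^{\kappa+1}(d)\le\min(t_*,\tc^\kappa(d))$ for $\kappa\ge3$. Since $\tc^1(d)=\tc^2(d)=\infty$, Theorem~\ref{th:main} follows. They also give $\tc^\kappa(3)<0.394$, and $\tc^\kappa(d)<0.6/(d-2)$ for $d\ge4$, whenever $\kappa\ge4$. We do not decide whether $\tc^3(d)$ is finite.

\subsection{Ideas of the proofs}
We raise the constraint at a random set of vertices of density $\rho$ and differentiate in $\rho$, in the spirit of Aizenman and Grimmett \cite{AG}. Raising it at one vertex alternately opens and closes the edges of a path, which is the switching path of \cite{HS}. The derivative is therefore a difference of gains and losses. These have the same order of magnitude, so comparisons up to an unspecified constant are of no use.

When a pivotal edge is lost, it is lost because one of its endpoints is full. Raising the constraint at that endpoint would win it back. After deleting one or two edges, a loss thus becomes a gain, and we show that the losses use at most $99\%$ of the gains. To estimate the cost of these deletions we condition on the final configuration and run time backwards. The main tool is a maximum principle for the backward rates (Lemma~\ref{lem:max}).

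Theorem~\ref{th:upper} is proved with the same tools. We start from Bernoulli percolation, lower the constraints, and compensate by waiting longer. This requires better bounds on $\pc(\bbZ^d)$ than those obtained by projection \cite{GPS}. They are proved in Appendix~\ref{app}.

Apart from some classical random walk constants, the numerical inequalities below concern explicit elementary functions of one variable and their integrals. Constants are rounded in the safe direction.

\section{Preliminaries}\label{sec:pre}
Put $\Delta=2d$. We work in a finite box, and $A$ is the event that $0$ is connected to the boundary of a smaller box around it. Inequalities between probabilities of $A$ pass to $\theta$ as the boxes grow. We use that the graph is bipartite and that two vertices have at most two common neighbours.

An edge $g$ is \emph{pivotal} for a configuration $\omega$ if $\omega+g\in A$ and $\omega-g\notin A$. For $\omega\in A$, let $\gamma(\omega)$ be the first shortest open path realising $A$, in some fixed order. This path has no open chord. Deleting edges outside it does not change it, and open pivotal edges remain pivotal.

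We let the constraint $k(v)$ depend on the vertex, and use the exponential clocks $\xi_e=-\mu^{-1}\log(1-U_e)$ of rate $\mu$. Unless stated otherwise the process runs until time $1$, which corresponds to $t=1-e^{-\mu}$. Degrees count open edges. A vertex is \emph{saturated} if $\deg v=k(v)$, and \emph{almost saturated} if $\deg v=k(v)-1$. Let $\lambda_v$ be the opening time of the last open edge at $v$. Put $\tau_v=\lambda_v$ if $v$ is saturated and $\tau_v=1$ otherwise.

\subsection{Chains}
The following is a variant of the switching path lemma of \cite{HS}.

\begin{lem}\label{lem:chain}
Let $\omega$ and $\omega^v$ be the final configurations for the constraints $k$ and $k+\1_v$. There is a path $v=v_0,\dots,v_n$, called the \emph{chain} of $v$, whose edges $e_j=v_{j-1}v_j$ have increasing clocks, such that $\omega^v=\zeta_n$, where
\[\zeta_m=\omega+e_1-e_2+\dots\pm e_m.\]
\begin{enumerate}[label=(\alph*)]
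\item Let $m<n$ be odd. The constraints $k+\1_{v_0}+\1_{v_m}$ produce $\zeta_m$. In that process $v_0,\dots,v_m$ are saturated. The last edge at $v_j$ is $e_{j+1}$ for $j=m$ and for even $j<m$. For odd $j<m$, the edge $e_{j+1}$ is closed and rings between $\tau_{v_j}$ and $\xi_{e_{j+2}}$.
\item Let $m\le n$ be even. The chain of $v_m$ is $v_m,\dots,v_n$. In the process producing $\omega^{v_m}$ the vertices $v_0,\dots,v_{m-1}$ are saturated. For odd $j<m$, the last edge at $v_j$ is $e_{j+1}$, while $e_j$ is closed and rings between $\tau_{v_{j-1}}$ and $\xi_{e_{j+1}}$.
\end{enumerate}
\end{lem}
\begin{proof}
Call the constraint minus the current degree the \emph{room} of a vertex. At all times the rooms in the two processes agree except at one vertex, initially $v$, where they differ by one. An edge is treated differently only if it joins this vertex, with rooms $0$ and $1$, to a vertex with positive room. The first vertex is then saturated in both processes, and the difference moves to the second with the opposite sign. This gives the chain.

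The process in (a) follows the one for $k+\1_v$ until $e_{m+1}$ rings. It accepts that edge and from then on has the same rooms as the process for $k$. The process in (b) does the same with the two roles exchanged.
\end{proof}

\subsection{Running time backwards}
A prescribed final configuration $\omega$ with prescribed opening times occurs exactly when every closed edge $xy$ rings after $\tau_x\wedge\tau_y$. Its density is therefore
\begin{equation}\label{eq:density}
\prod_{g\in\omega}\mu e^{-\mu\xi_g}\prod_{xy\notin\omega}e^{-\mu(\tau_x\wedge\tau_y)}.
\end{equation}
Given these data, the variables $\xi_{xy}-\tau_x\wedge\tau_y$ for closed $xy$ are independent and exponential of rate $\mu$.

Assume $k\ge\kappa$ and put $\alpha=(\Delta-\kappa)\mu$. Define
\[F_n(u)=\frac{1-e^{-(\mu+n\alpha)u}}{1-e^{-(\mu+n\alpha)}},\qquad h_j(s)=1+\int_s^1\alpha e^{\alpha(1-u)}F_1(u)^j\md u.\]
These functions increase with $\mu$ and $\alpha$. Given the final configuration, we let $u$ decrease from $1$ to $0$ and say that an open edge \emph{disappears} when $u$ passes its opening time. Rates of disappearance are conditional on what has been seen so far.

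\begin{lem}\label{lem:static}
Condition on the final configuration, and possibly also on a given edge $e$ being last at a given vertex $a$.
\begin{enumerate}[label=(\alph*)]
\item An open edge not at $a$, with at most $n$ saturated endpoints, disappears at rate at least $F_n'/F_n$.
\item The edge $e$ disappears at rate at most $\deg(a)/u$.
\item Let $v$ be unsaturated and have $j$ open edges not at $a$. Given all other opening times, the expectation of $e^{\alpha(1-s\vee\lambda_v)}$ is at most $h_j(s)$.
\end{enumerate}
\end{lem}
\begin{proof}
A saturated vertex has at most $\Delta-\kappa$ closed edges. So the logarithmic derivative of \eqref{eq:density} in the time of an edge with $n$ saturated endpoints lies in $[-\mu-n\alpha,-\mu]$. This gives (a). It also shows that the $j$ edges in (c) all open before $u$ with probability at most $F_1(u)^j$, and (c) follows by integration by parts.

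Scaling down all opening times at $a$ by a common factor increases \eqref{eq:density}. Hence the conditional density of $\xi_e$ at $u$, divided by $u^{\deg(a)-1}$, is non-increasing. This gives (b).
\end{proof}

Without the extra conditioning, or once $e$ has disappeared, the backward process is a Markov chain. If $\pi_u$ is the law of the configuration at time $u$, then $g$ disappears from the current configuration $\omega$ at rate
\[\nu(\omega,g)=\mu\,\pi_u(\omega-g)/\pi_u(\omega).\]
Let $\ell(u)=\mu/(e^{\mu u}-1)$, so that $1/u-\mu/2\le\ell(u)\le1/u$.

\begin{lem}\label{lem:max}
Let $y:[0,1]\to[1/2,1]$ be continuously differentiable and satisfy
\begin{equation}\label{eq:y}
\ell(1-y)\big(1+(2\kappa-1)y\big)-2y'/y\ge2\alpha.
\end{equation}
If $g$ has $n$ saturated endpoints in $\omega$, then $y^n\ell\le\nu(\omega,g)\le\ell$. If $g$ and $g'$ share a vertex, then $\nu(\omega,g')\ge y\,\nu(\omega,g)$.
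\end{lem}
\begin{proof}
The upper bound, with equality for $n=0$, follows from \eqref{eq:density}. Note the identity
\begin{equation}\label{eq:square}
\nu(\omega,g)\,\nu(\omega-g,g')=\nu(\omega,g')\,\nu(\omega-g',g).
\end{equation}
It shows that the last claim follows from the two-sided bound.

Replace $y$ by $(1-\varepsilon)y$ with $\varepsilon$ small, which makes \eqref{eq:y} strict. Since $\nu/\ell\to1$ as $u\to0$, the lower bounds for $n\ge1$ hold strictly at first. Suppose that one of them, for $(\omega,g)$, is the first to become an equality. The total jump rate out of $\omega-g$ exceeds that out of $\omega$ by at most $\mu+n\alpha$, and $\ell'/\ell=-\ell-\mu$. The forward equation and \eqref{eq:square} therefore give
\[\Big(\log\frac{\nu(\omega,g)}\ell\Big)'\ge\ell(1-y^n)-n\alpha+\sum_{g'\in\omega-g}\nu(\omega-g,g')\Big(1-\frac{\nu(\omega,g)}{\nu(\omega-g',g)}\Big).\]
All summands are non-negative. There are at least $n(\kappa-1)$ edges $g'$ at a saturated endpoint of $g$, and each contributes at least $y\ell(1-y)$. Moreover, $1-y^n\ge n(1-y^2)/2$. By \eqref{eq:y} the derivative exceeds $ny'/y$, which is impossible at a first contact.
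\end{proof}

\section{Monotonicity---proof of Theorem~\ref{th:mono}}\label{sec:mono}
Fix $3\le\kappa<\Delta$ and $\mu\le T_d$. Independently at each vertex, let $k(v)=\kappa+1$ with probability $\rho\in(0,1)$ and $k(v)=\kappa$ otherwise. We show that $\partial_\rho\bbP(A)\ge0$.

Put $\alpha'=\alpha-\mu$. The triple $(\mu,\alpha,\alpha')$ is bounded by
\begin{equation}\label{eq:param}
(1/2,\,3/2,\,1)\text{ if }d=3,\qquad(3/10,\,3/2,\,6/5)\text{ if }d\ge4.
\end{equation}
Let $G(u)=\int_0^ue^{\mu(u-s)}h_2(s)\md s$. Both $h_2$ and $G$ are sums of exponentials. Evaluating them at \eqref{eq:param} gives
\begin{equation}\label{eq:G}
h_2(0)\le H:=2.31,\qquad G(1)\le2.4,\qquad G(u)\le\begin{cases}2.47u&d=3,\\2.32u&d\ge4.\end{cases}
\end{equation}

\subsection{Gains and losses}
We have $\partial_\rho\bbP(A)=\sum_v\bbE[\1_A(\omega^v)-\1_A(\omega)\mid k(v)=\kappa]$ and
\[\1_A(\omega^v)-\1_A(\omega)=\sum_{m\le n\text{ odd}}\big(\1\{e_m\text{ is pivotal for }\zeta_m\}-\1\{m<n,\ e_{m+1}\text{ is pivotal for }\zeta_m\}\big).\]
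A \emph{gain} occurs if $n=1$ and $e_1$ is pivotal. A \emph{loss} occurs at an odd $m<n$ if $e_{m+1}$ is pivotal for $\zeta_m$ and $e_m$ is not. It suffices to show that, summed over $v$, losses have smaller expectation than gains.

A \emph{state} consists of an edge $e=ab$ with ordered endpoints, constraints $k(v)$ for $v\ne a$, and a configuration $\zeta$. We require that $e$ is open and pivotal, that $\deg a=\kappa+1$, and that $\deg v\le k(v)$ for $v\ne a$.

To a state we associate the process with constraint $\kappa+1$ at $a$, $k(b)+1$ at $b$ and $k$ elsewhere. Saturation refers to this process, so $b$ is never saturated. The \emph{weight} $W$ of the state is the probability of $k$ times the probability that this process ends in $\zeta$ with $e$ last at $a$. By the proof of Lemma~\ref{lem:chain}, the expected number of gains is the total weight of all states.

Call a vertex \emph{odd} or \emph{even} according to the parity of its distance to $b$. We record two consequences of \eqref{eq:density}, Lemma~\ref{lem:static}(c) and \eqref{eq:G}.
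\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Let $v\ne a,b$, and let $W^j$ be the weight with $k(v)=j$, without the factor $\bbP(k(v)=j)$. If $\deg v=\kappa$, then $W^{\kappa+1}\le W^\kappa\le HW^{\kappa+1}$. If $\deg v<\kappa$, the two are equal.
\item\label{W2} Suppose that two states differ by an edge $g$ not at $a$, with at most one saturated endpoint. Then $W(\zeta)\le2.4\mu\,W(\zeta-g)$, unless that endpoint is joined to $a$ by an open edge. In that case the bound holds with $3.2\ge\int_0^1e^{(\mu+\alpha)s}\md s$ in place of $2.4$.
\end{enumerate}

\subsection{Turning losses into states}\label{subsec:map}
Consider a loss at $m$, and put $a=v_m$, $b=v_{m+1}$, $w=v_{m-1}$. The loss has \emph{type I} if $k(a)=\kappa$ and \emph{type II} if $k(a)=\kappa+1$. It is \emph{direct} if $m=1$ and \emph{long} otherwise. We turn $\zeta_m$ into a state as follows.
\begin{itemize}
\item For a direct loss of type I, delete an edge $f\ne e_1$ at $w$, chosen uniformly among the open ones outside $\gamma(\zeta_1)$.
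\item For a direct loss of type II, delete $e_1$ and raise $k(w)$ to $\kappa+1$.
\item For a long loss, first delete $e_m$ if the type is II. Then delete an edge $f\ne e_1$ at $v_0$, chosen uniformly among the open ones which are neither pivotal nor incident with $a$.
\end{itemize}

To count the choices in the last case, let $z\ne a$ be odd and let $zx$ be open. Let $i(x)$ be the number of open edges at $x$, other than $zx$, which are pivotal or incident with $a$. This number can only increase when $f$ is deleted at $x$.

\begin{lem}\label{lem:count}
We have $i(x)\le2$. If $i(x)=2$, then the values of $i$ at the other open neighbours of $z$ sum to at most $1$.
\end{lem}
\begin{proof}
Every shortest open path contains $a$ and all pivotal edges, and has no open chord. If $i(x)\ge2$, then $x$ lies on every such path and the counted edges are path edges. So $i(x)=2$, and $z$ lies on no shortest path. No other open neighbour of $z$ lies on one either, since the path could be rerouted through $z$.

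The other neighbours can thus contribute only through an edge to $a$. If two of them did, then $x$ would not be adjacent to $a$, so both its counted edges would be pivotal. But the route from $x$ to $a$ through $z$ would bypass one of them.
\end{proof}

By Lemma~\ref{lem:chain}(a) and \eqref{eq:density}, the density of a loss with a given chain, integrated over the times of the deleted edges, is at most the density of the resulting state times the following factors.
\begin{enumerate}[label=(\roman*)]
\item The factor $e^{\alpha(1-\xi_e)}$, for raising the constraint at $b$.
\item For even $j<m$, the indicator that $e_{j+1}$ is last at $v_j$.
\item For odd $j<m$, the factor $\mu(\xi_{e_{j+2}}-\lambda_{v_j})_+$.
\item\label{it:f} If $f=v_0z$ is deleted, $\int_0^{\xi_{e_1}}\mu e^{\mu(\xi_{e_1}-s)}e^{\alpha(1-s\vee\lambda_z)}\md s$. The last exponential is absent unless $z$ is almost saturated in the state.
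\item\label{it:II} In type II, integration of the whole product over $s=\xi_{e_m}\in(\lambda_w,\xi_e)$ against $\mu e^{\mu(\xi_e-s)}e^{j\mu(1-s)}$. Here $j$ is the number of closed edges at $w$ outside the chain.
\end{enumerate}
The \emph{cost} of a chain together with a choice of $f$ is the expectation of this product given the state, times the probability of choosing $f$.

It remains to account for the law of $k$. In a loss the constraint at $v_0$ is prescribed, while in a state the one at $a$ is. For direct losses the resulting factors cancel. For long losses set
\[\Gamma_\eta=\Big(1-\rho+\frac{\rho+\eta}H\Big)^{-1}.\]
By \ref{W1} at $v_0$ we have $W^\kappa\le\Gamma_0\big((1-\rho)W^\kappa+\rho W^{\kappa+1}\big)$. We will bound the cost of each long chain separately, by a quantity which does not depend on $k(v_0)$. We may therefore let long chains start at any even vertex of degree $\kappa$, whatever its constraint, if we multiply their bounds by $(1-\rho)\Gamma_0$ in type I and by $\rho\Gamma_0$ in type II.

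The \emph{load} of a state is the sum of all these cost bounds, with their multipliers. We must show that the average load, with respect to $W$, is less than $1$. We do this first for $\kappa=3$.

\subsection{The cost of chains}\label{subsec:cost}
\begin{lem}\label{lem:cost}
Let $\kappa=3$. Fix a state and a neighbour $w\ne b$ of $a$.
\begin{enumerate}[label=(\Roman*)]
\item Let $aw$ be open and $wz$ closed. Put $n_w=2$ if $w\in\gamma(\zeta)$ and $n_w=3$ otherwise. The direct chain with $f=wz$ costs at most
\[\frac{1.035}{n_w(\Delta-3)}\text{ if $z$ is almost saturated},\qquad\frac{0.545}{n_w(\Delta-3)}\text{ if $z$ has smaller degree}.\]
The long chains ending in $z,w,a$ cost in total at most $0.168\mu$ if $z$ is saturated and $0.0226\mu$ if $z$ is almost saturated. No other case occurs.
\item Let $aw$ be closed. The direct chain costs at most $0.63/(\Delta-4)$. The long chains ending in $w,a$ cost in total at most $0.23/(\Delta-4)$ if $k(w)=4$ and $0.37/(\Delta-4)$ if $k(w)=3$.
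\end{enumerate}
\end{lem}
\begin{proof}
We follow a chain from $a$ towards $v_0$ as time runs backwards. Three rules are used, and each holds because the proposed bound is a supermartingale of the backward process. The first two apply after $e$ has disappeared. They use Lemma~\ref{lem:max} with $y=1-u/2$, for which the left side of \eqref{eq:y} is at least $3+(1-3u/4)^2$.

\emph{Even rule.} Suppose that an even vertex still has all its edges at time $u$. Suppose also that the rest of the chain costs at most $\phi(s)$ if the chain edge is the first of them to disappear, at time $s$. That edge has rate at most $1/u$, and each of two other edges has at least $y$ times its rate. So the cost is at most $V(u)$, for any non-negative non-decreasing $V$ with $uV'+(3-u)V\ge\phi$. For non-decreasing $\phi$ we may take the exact solution
\[\mathcal T\phi(u)=\int_0^1s^2e^{u(1-s)}\phi(us)\md s.\]

\emph{Odd rule.} Let $z$ be an odd vertex with $j$ edges, and let $V$ be the bound at the next even vertex. Write $(u-\lambda_z)_+=\int_0^u\1\{\lambda_z<s\}\md s$. The $j$ edges at $z$, and two further edges at the next vertex, must survive down to time $s$. So the cost at time $u$ is at most the solution $\phi$ of
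\[\phi'+\beta\phi=\mu V,\qquad\phi(0)=0.\]
Here $\beta=(j+2)y^2(1/u-1/4)$ if $z$ is saturated and $\beta=(jy+2y^2)(1/u-1/4)$ otherwise. Since $u\beta$ decreases, $\phi(u)/u$ is non-decreasing, and hence so is $\mathcal T\phi(u)/u$.

\emph{Top rule.} Suppose that $j$ edges not at $a$, each with at most $n$ saturated endpoints, must outlast $e$. Suppose that the cost is at most $Z(u)/F_n(u)^j$ when $e$ disappears at time $u$, with $Z$ non-decreasing. By Lemma~\ref{lem:static} the cost is at most $\int_0^14u^3Z(u)\md u$. The supermartingale in this case is $F_n(u)^{-j}u^{-4}\int_0^u4s^3Z(s)\md s$, for as long as all these edges are present.

\medskip\noindent\textbf{Long chains.}
Factor \ref{it:f} is at most $\frac\mu2e^{3/2}(e^{u/2}-e^{-3u/2})$ with $u=\xi_{e_1}$. So the even rule at $v_0$ applies with $V=1.121\mu u$. From there on the rules are linear and positive, and we may sum the bounds of different chains.

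All odd vertices of a chain are saturated in the state, except that one of them is almost saturated if it is an endpoint of $f$. We claim that the functions $\phi$ of all chains entering an odd vertex $z\ne a$ sum to at most $\mu X$ if $z$ is saturated, and to at most $\mu X^\circ$ if not, where
\[X=0.46u^2+0.6u^3,\qquad X^\circ=0.06u^3+0.15u^4.\]
Substitution into the even rule gives
\begin{equation}\label{eq:TX}
\mathcal TX\le0.092u^2+0.14u^3\le1.121u/3,\qquad\mathcal TX^\circ\le0.012u^3+0.025u^4.
\end{equation}

We prove the claim by induction on the maximal length of the chains. Let $zx$ be open. A closed edge at $x$ leading to a saturated vertex can continue the chain, but cannot be $f$. Hence each closed edge at $x$ contributes at most $\mu\big(1.121u/(3-i(x))+\mathcal TX^\circ\big)$. If $z$ has $j$ open neighbours, Lemma~\ref{lem:count} gives $\sum_x1/(3-i(x))\le j/3+5/6$. If $z$ is not saturated, then $f$ ends at $z$, so the chain must continue from $x$ to a saturated vertex. The induction step is therefore given by the polynomial inequalities
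\begin{align*}
X'+(j+2)y^2\big(\tfrac1u-\tfrac14\big)X&\ge\tfrac32\Big(1.121\big(\tfrac j3+\tfrac56\big)u+0.037ju^3\Big),&j&\in\{3,4\},\\
(X^\circ)'+(jy+2y^2)\big(\tfrac1u-\tfrac14\big)X^\circ&\ge\tfrac32j\big(0.092u^2+0.14u^3\big),&j&\in\{2,3\},
\end{align*}
which hold on $(0,1]$.

\medskip\noindent\textbf{Type I.}
Two edges at $w$ must outlast $e$, and
\[uF_2(u)^2e^{\alpha(1-u)}\le\psi(u):=\min(1.02,\,1.54u).\]
Let $V$ be the bound of the even rule at $w$. If $V/u$ is non-decreasing, the top rule bounds the cost by $\int_0^14u^2\psi V\md u$. For $V=u,u^2,u^3,u^4$ this integral is at most
\[0.9808,\qquad0.7987,\qquad0.6719,\qquad0.5788.\]
With \eqref{eq:TX} this gives the bounds for long chains.

For the direct chain, $f$ is chosen with probability at most $1/n_w$. If $z$ is almost saturated, we first average over its edges by Lemma~\ref{lem:static}(c), which bounds \ref{it:f} by $\mu G(\xi_{e_1})$. If $z$ has smaller degree, \ref{it:f} is at most $(e^\mu-1)\xi_{e_1}$.

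For $d\ge4$ use $V=u/4+u^2/16$ for $\phi=u$. Its integral is at most $0.2952$. For $d=3$ the rate of the chain edge is at most $\ell\le1/(u+\mu u^2/2)$. This allows $V=u/4+u^2/24$ for $\phi=2\mu u$, with integral at most $0.2785$. By \eqref{eq:G} it remains to note that
\begin{align*}
\tfrac32\max(2.32\cdot0.2952,\ 2.47\cdot0.2785)&\le1.035,\\
\tfrac32\max(1.167\cdot0.2952,\ 1.298\cdot0.2785)&\le0.545.
\end{align*}

\medskip\noindent\textbf{Type II.}
Here $w$ is almost saturated, and its edges must survive down to the time $s$ in \ref{it:II}. The top rule applies with $Z(u)=\mu e^{\alpha'(1-u)}\int_0^u\sigma(s)\md s$, where in the three cases of the statement
\[\sigma(s)=F_1^3e^{\alpha(1-s)},\qquad\alpha'XF_1^3e^{\alpha'(1-s)},\qquad\alpha XF_1^2e^{\alpha(1-s)}.\]
Replace the parameters in $\sigma$ and in the exponent by their bounds \eqref{eq:param}. The first $\sigma$ is log-concave and satisfies $\alpha'\int_0^1\sigma\le0.8\le\sigma(1)$. So $\alpha'\int_0^u\sigma\le\sigma(u)$ for all $u$, which means that $Z$ is non-decreasing. The other two are non-decreasing multiples of the first, so the same holds for them.

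The costs, multiplied by $\Delta-4$, are thus at most
\[\alpha'\int_0^1\sigma(s)\int_s^14u^3e^{\alpha'(1-u)}\md u\md s.\]
These integrals are at most $0.55$, $0.16$, $0.32$ for $d=3$, and at most $0.63$, $0.23$, $0.37$ for $d\ge4$.
\end{proof}

\subsection{Averaging}\label{subsec:avg}
Some states have load above $1$, so we average them with states having fewer edges. Fix $a$, $b$ and the path $\gamma=\gamma(\zeta)$. Deleting an edge which is neither on $\gamma$ nor at $a$ gives a state with the same $a,b,\gamma$. Fix also a neighbour $w\ne b$ of $a$. We consider the load of the chains ending in $w,a$.

\medskip\noindent\textbf{Type I.}
Restrict to states with $aw$ open. They carry load only if $w$ is saturated. Let $S_j$ be the total weight of those in which $w$ is saturated with degree $j\in\{3,4\}$.

Consider the states counted in $S_3$ in which a given edge $wz$ is closed. Suppose first that $z\notin\gamma$. Fix $k(z)$, and let $W_j$ be the weight of those with $\deg z=j$. Apart from $w$, the vertices $z$ and $a$ have at most one common neighbour. Double counting with \ref{W2} gives
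\[W_1\le6.4W_0,\qquad2W_2\le5.2W_1,\qquad\text{and}\quad3W_3\le5.2W_2\ \text{ if }k(z)=4.\]
Thus $z$ is almost saturated in at most $70\%$ of the weight in which it is unsaturated. Since $(1-\rho)\Gamma_0\le1$, the average load through $wz$ is at most
\[\frac1{\Delta-3}\max\Big(0.7\Big(\frac{1.035}{n_w}+0.034\Big)+0.3\,\frac{0.545}{n_w},\ 0.252\Big).\]

Now let $z\in\gamma$. If no direct loss has $f=wz$, the same bound holds. Otherwise $z,w,a$ is an open path in $\zeta_1$ and $wz\notin\gamma$. Then $w\notin\gamma$, and $z$ is the vertex two steps from $a$ along $\gamma$, on the side away from $b$. This happens for at most one pair $(w,z)$, whose load is at most $0.379/(\Delta-3)$.

Summing over $z$, the average load on $S_3$ is at most $c_w$. Here $c_w=0.47$ if $w\in\gamma$, $c_w=0.34$ for the exceptional $w$, and $c_w=0.32$ otherwise.

Next let $w_j$ be the total of the weights $W^4$ from \ref{W1} at $w$, over states with $\deg w=j$. By \ref{W2}, $w_3\le4.8w_2$ if $w\in\gamma$, while $2w_3\le4.8w_2$ and $w_2\le6w_1$ if $w\notin\gamma$. So $w_1+w_2\ge\eta w_3$, with $\eta=0.208$ in the first case and $\eta=0.486$ in the second. Since $S_3\le(1-\rho)Hw_3$, the total weight is at least
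\[S_4+S_3+(\rho+\eta)w_3\ge S_4+\frac{S_3}{(1-\rho)\Gamma_\eta}.\]
On $S_4$ the load is at most $0.168\alpha'(1-\rho)\Gamma_0$. This is at most $c_w(1-\rho)\Gamma_\eta$, because $\Gamma_0\le(1+\eta)\Gamma_\eta$. So the average load through $w$ is at most $c_w(1-\rho)\Gamma_\eta$.

Each state has three such vertices $w$, and at most one of them lies on $\gamma$. The average load of type I is therefore at most
\begin{equation}\label{eq:I}
(1-\rho)\big(0.47\,\Gamma_{0.208}+0.66\,\Gamma_{0.486}\big).
\end{equation}

\medskip\noindent\textbf{Type II.}
Restrict to states with $aw$ closed and define $w_j$ in the same way. One of any three edges at $w$ lies outside $\gamma$, so $w_3\le3.6w_2$. By \ref{W1} the total weight is at least $w_2+w_3$. The weighted load, multiplied by $\Delta-4$, is at most
\[\rho w_3\big(0.63+0.23\rho\Gamma_0\big)+(1-\rho)w_2\cdot0.37\rho\Gamma_0.\]
Each state has at most $\Delta-4$ such vertices $w$. The average load of type II is therefore at most
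\begin{equation}\label{eq:II}
\frac{\rho}{1.277}\big(0.63+0.23\rho\Gamma_0+0.103(1-\rho)\Gamma_0\big).
\end{equation}

The sum of \eqref{eq:I} and \eqref{eq:II} is a rational function of $\rho$. It is below $0.99$ on $[0,1]$, with maximum about $0.9897$ near $\rho=0.33$. This proves Theorem~\ref{th:mono} for $\kappa=3$.

\subsection{Larger constraints}\label{subsec:large}
Let $\kappa\ge4$. Then $\alpha\le6/5$ and $\alpha+\mu\le3/2$, and cruder estimates suffice. Lemma~\ref{lem:max} applies with $y=1-u/3\ge2/3$, so all rates are at least $1/(3u)$. The even rule becomes $uV'+\frac{2\kappa+1}3V\ge\phi$, whence
\[\mathcal Tu^j=\frac{3u^j}{3j+2\kappa+1}.\]
The odd rule holds with $\beta=(j+\kappa-1)/(3u)$.

Factor \ref{it:f} is at most $e^{6/5}\mu u$, so we may take $V=5\mu u/(\kappa+2)$ at $v_0$. By Lemma~\ref{lem:count}, $\sum_x1/(\kappa-i(x))$ is at most $4/3$ if $j=\kappa$ and $5/3$ if $j=\kappa+1$. The induction for long chains then closes with
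\[X=\frac{1.6u^2}\kappa,\qquad X^\circ=\frac{u^3}{3\kappa}.\]

Instead of the top rule we take the supremum over $\xi_e$. In type I we use $ue^{\alpha(1-u)}\le1.02$ and $G\le2.47u$. Without averaging over $z$ this gives
\[c_w=1.224\Big(\frac{7.41}{(2\kappa+4)n_w}+\frac1{\kappa(2\kappa+10)}\Big),\]
where $n_w=\kappa-1$ if $w\in\gamma$ and $n_w=\kappa$ otherwise. The first value is below $0.47$, and $\kappa-1$ times the second is below $0.66$. The long chains through $w$ cost at most $1.224\,\mathcal TX(1)\le c_w/1.486$, as the averaging requires.

In type II the power of $F_1$ in $\sigma$ increases by at least one. The three costs, multiplied by $\Delta-\kappa-1$, are at most $\alpha'\int_0^1\sigma$. We have
\begin{equation}\label{eq:h4}
\int_0^1\alpha F_1^4e^{\alpha(1-s)}\md s\le0.52,\qquad\int_0^1\alpha^2XF_1^3e^{\alpha(1-s)}\md s\le0.2.
\end{equation}
These are below the constants of Lemma~\ref{lem:cost}(II).

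Finally, the averaging over the degree and constraint of $w$ in Section~\ref{subsec:avg} holds with the same constants, since $w$ has more edges which can be deleted. So \eqref{eq:I} and \eqref{eq:II} remain upper bounds, and Theorem~\ref{th:mono} is proved.\qed

\section{Comparison with Bernoulli percolation---proof of Theorem~\ref{th:upper}}\label{sec:upper}
In this section clocks have rate $1$ and the process runs until a time $t\le T_d$. Call one class of the bipartition \emph{active} and the other \emph{passive}. Fix $4\le\kappa<\Delta$. Active vertices independently have constraint $\kappa$ with probability $q$, and $\kappa+1$ otherwise. Passive vertices either all have constraint $4$ or are all unconstrained.

Put $r=\Delta-4$. Let $\vartheta=0.21$ for $d\le4$ and $\vartheta=0.24$ for $d\ge5$. Let $\varphi=0.35$ for $d=3$ and $\varphi=0.31$ for $d\ge4$. Define the following functions of $t$:
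\[\varrho=e^t-1,\quad y=1-\vartheta r\varrho,\quad Q=\varrho/y,\quad z=rQ,\quad\bar Q=\varrho+\varphi(Q-\varrho).\]
Then $1/y=1+\vartheta z$ and $Q'=(1+\vartheta z)(1+\vartheta z+z/r)$. On $[0,T_d]$ we have $z\le1.982$ for $d\le4$ and $z\le1.951$ for $d\ge5$. Condition \eqref{eq:y} for constraints at least $4$ reads
\[\vartheta\Big(1+7y+\frac2y\Big)+\frac2r\Big(\frac1y-1\Big)\ge2,\]
and it holds by the inequality of arithmetic and geometric means. So edges with $0$, $1$ and $2$ saturated endpoints disappear at rates at least $1/\varrho$, $1/Q$ and $y/Q$.

\begin{lem}\label{lem:diff}
Let $b_i=\binom{\Delta-2}i\bar Q^i$. If passive vertices have constraint $4$, then
\[-\partial_q\bbP(A)\le cQ\,\frac{b_{\kappa-1}}{b_0+\dots+b_{\kappa-2}+(1-q)b_{\kappa-1}}\,\partial_t\bbP(A),\]
with $c=0.291$ for $d\le4$ and $c=0.365$ for $d\ge5$. If they are unconstrained, the same holds with $Q=\bar Q=\varrho$ and $c=1/(5-(r-1)\varrho)$.
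\end{lem}
\begin{proof}
Suppose first that passive vertices have constraint $4$. Fix an edge $e=vw$ with $v$ active, and remove the constraint at $v$. Let $\pi_j$ be the probability that $e$ is closed and pivotal, $w$ is unsaturated and $\deg v=j$. The contribution of $e$ to $\partial_t\bbP(A)$ is $\sum_{j<\kappa}\pi_j+(1-q)\pi_\kappa$. It suffices to show that
\begin{equation}\label{eq:pi}
j\pi_{j+1}\le(\Delta-1-j)\bar Q\,\pi_j\qquad(j\ge1),
\end{equation}
and that the contribution of $e$ to $-\partial_q\bbP(A)$ is at most $cQ\pi_\kappa$.

\emph{Degrees.} Fix the path $\gamma(\omega+e)$. If $\deg v=j+1$, then at least $j$ open edges $vx$ lie outside it, and their endpoints $x$ are off the path. Adding $vx$ multiplies the probability of a configuration by at most $Q$ if $\deg x=3$, and by $\varrho$ if $\deg x<3$.

All edges at $x$ can be deleted. Double counting shows that, among the configurations with $vx$ closed and $\deg x\le3$, those with $\deg x=3$ have proportion at most
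\[\binom{\Delta-1}3Q^3\Big/\sum_{i\le3}\binom{\Delta-1}iQ^i\le\varphi.\]
This proves \eqref{eq:pi}. Similarly, all but one of the open edges at $w$ can be deleted. So the configurations with $\deg w=3$ make up a proportion of $\pi_\kappa$ which is at most $\binom{\Delta-2}2Q^2/\sum_{i\le2}\binom{\Delta-2}iQ^i\le0.52$.

\emph{The direct term.} By Lemma~\ref{lem:chain}(b),
\[\1_A(\omega^{v_0})-\1_A(\omega)\le\sum_{m<n\text{ even}}\1\{e_{m+1}\text{ is pivotal for }\omega^{v_m}\}.\]
We assign to $e$ the terms with $v_m=v$ and $e_{m+1}=e$, and we delete $e$. By \eqref{eq:density} this costs at most
\[\int_{\lambda_v}^te^{r(t-s)}e^{r(t-s\vee\lambda_w)}\md s,\]
where the second exponential is present only if $\deg w=3$.

The edges at $v$ and $w$ disappear at rate at least $1/Q$. So the expectation of this integral is at most $c_0Q$ if $\deg w<3$, and $c_1Q$ if $\deg w=3$, provided that on $[0,t]$
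\[c_0(Q'+4-z)\ge1,\qquad c_1(Q'+7-2z)\ge1+3c_0.\]
These hold with $(c_0,c_1)=(0.212,0.285)$ for $d\le4$ and $(0.238,0.327)$ for $d\ge5$. The term $m=0$ thus contributes at most $\big(c_0+0.52(c_1-c_0)\big)Q\pi_\kappa$.

\emph{Longer chains.} For $m\ge2$, each odd $j<m$ brings the further factor
\[(\xi_{e_{j+1}}-\lambda_{v_{j-1}})_+\,\1\{e_{j+1}\text{ is last at }v_j\}.\]
We apply the even rule of Section~\ref{subsec:cost} at passive vertices and the odd rule at active ones, with the present rates. Let $a_1,\dots,a_4$ be the minima on $[0,T_d]$ of
\[Q'+\kappa y,\quad yQ'+1+3y,\quad yQ'+1+3y+\kappa y^2,\quad2Q'+\kappa+(\kappa+3)y-2z.\]

Suppose that $M$ bounds the total cost of the chains ending at an active vertex, the trivial chain included. The odd rule gives $MQ/a_1$ for each of the at most $r$ closed edges at a saturated passive vertex. The even rule then gives $Mz/(a_1a_2)$ for each open edge at the following active vertex. So any $M$ with
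\[M\ge1+\frac{(\kappa+1)Mz(T_d)}{a_1a_2}\]
is admissible.

In the step from $v_{m-1}$ to $v$ we also use that the edges at $v_{m-2}$ must survive, which replaces $a_2$ by $a_3$. Until the time of $e$, these edges, three more at $v_{m-1}$, and those at $v$ must all survive. Bounding the cost of $e$ by $e^{2r(t-s)}$, the total cost is at most
\[\deg(v)\,\frac{MzQ}{a_1a_3a_4}.\]

The constants are bounded as follows, where the lower bounds on $a_i$ are for $\kappa=4$.
\[\begin{array}{c|cccc|cc|c}
&a_1&a_2&a_3&a_4&\sup_\kappa(\kappa+1)/a_1&M&c_2\\\hline
d\le4&4.9&4.9&7&10.3&1.07&1.8&0.041\\
d\ge5&4.76&4.5&6.36&9.17&1.47&2.8&0.08
\end{array}\]
Each increase of $\kappa$ adds at least $0.68$ to $a_1$ and $1.68$ to $a_4$. Hence $\kappa Mz/(a_1a_3a_4)\le c_2$ for all $\kappa\ge4$.

As in Section~\ref{subsec:map}, we average over the constraint at $v_0$. The two weights differ by a factor at most $h_4(0)\le2$, by \eqref{eq:h4}, so this costs $(q+(1-q)/2)^{-1}$. Averaging also over the constraint at $v$, the longer chains contribute at most
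\[\frac{c_2Q}\kappa\cdot\frac{q\kappa\pi_\kappa+(1-q)(\kappa+1)\pi_{\kappa+1}}{q+(1-q)/2}\le c_2Q\pi_\kappa.\]
Here we used \eqref{eq:pi} and $(r-1)\bar Q\le1.6$. Since $c_0+0.52(c_1-c_0)+c_2\le c$, the first claim follows.

If passive vertices are unconstrained, chains have at most one edge and the edges at $v$ disappear at rate exactly $1/\varrho$. Only $c_0$ is needed, and its condition becomes $c_0(5-(r-1)\varrho)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We lower the constraint on the active class from $\Delta$ to $4$, letting $q$ run from $0$ to $1$ for each of $\kappa=\Delta-1,\dots,4$. At the same time we increase $t$, starting from some $t_-$ and aiming to stay below some $t_+\le T_d$.

The functions $Q/t$ and $\bar Q/t$ are non-decreasing. Since $(\Delta-2)\bar Q/(1+\bar Q)\le2$, the fraction in Lemma~\ref{lem:diff} remains non-decreasing after division by $\bar Q$. So the coefficient of $\partial_t\bbP(A)$ at time $t$ is at most $(t/t_+)^2$ times its value at $t_+$. Take $\mathrm dt/\mathrm dq$ equal to this bound. Then $\bbP(A)$ does not decrease along the way. Integrating in $q$ and summing over $\kappa$, we stay below $t_+$ if
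\begin{equation}\label{eq:budget}
cQL\le\frac{t_+(t_+-t_-)}{t_-},\qquad L=\log\frac{(1+\bar Q)^{\Delta-2}}{b_0+b_1+b_2},
\end{equation}
where $c$, $Q$ and $L$ are evaluated at $t_+$.

We do this twice. From $t_0$ to $t_1$ we constrain one class while the other is free. From $t_1$ to $T_d$ we constrain the second class while the first has constraint $4$. The table verifies \eqref{eq:budget}, with both sides multiplied by $r$.
\[\begin{array}{l|cccc}
&d=3&d=4&d\in\{5,6\}&d\ge7\\\hline
rt_0&0.854&1.018&0.98&1.03\\
rt_1&0.89&1.064&1.02&1.067\\
rT_d&1&1.2&1.2&1.2\\\hline
\text{first stage, left side}\le&0.0368&0.0466&0.0376&0.0366\\
\text{first stage, right side}\ge&0.0375&0.0480&0.0416&0.0383\\\hline
z(T_d)\le&1.784&1.982&1.951&1.838\\
L(T_d)\le&0.232&0.256&0.255&0.218\\
\text{second stage, left side}\le&0.121&0.148&0.182&0.147\\
\text{second stage, right side}\ge&0.123&0.153&0.211&0.149
\end{array}\]
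In the last two columns we used $c\le1/(5-r\varrho)$ for the first stage, and
\[e^L\le1+\frac{b_3}{b_0+b_1+b_2}\sum_{i\ge0}\frac{6(r\bar Q)^i}{(i+3)!}.\]
For fixed $rt$ these bounds are largest for the smallest $r$.

By Corollary~\ref{cor:pc}, Bernoulli percolation with parameter $1-e^{-t_0}$ is supercritical. Hence $\theta^4(t_*)\ge\theta^{2d}(1-e^{-t_0})>0$.
\end{proof}

\section{Open problems}
Theorem~\ref{th:main} shows that the constraints for which $\tc^\kappa(d)<1$ form an interval $[\kappa_{\mathrm c}(d),\infty)$. By Theorem~\ref{th:upper}, $\kappa_{\mathrm c}(d)\in\{3,4\}$. The conjecture of \cite{AAL,HL} that $\kappa_{\mathrm c}(d)=3$ is beyond our estimates. Our method also says nothing about monotonicity in $d$.

The restriction on time in Theorem~\ref{th:mono} is essential to its proof, since the load grows with $\mu$.

\begin{ques}
Does $\theta^{\kappa+1}(t)\ge\theta^\kappa(t)$ hold for all $t\in[0,1]$?
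\end{ques}

\begin{ques}
Is the critical time monotone in $\kappa$ on every transitive graph?
\end{ques}

\appendix
\section{Bernoulli percolation on $\bbZ^d$}\label{app}
Second moment bounds in the style of Cox and Durrett \cite{CD} and Griffeath \cite{Gri} rely on a time direction which orders the intersections of two paths. We order them by an exploration of the cluster instead. The resulting martingale resembles the exploration martingale of the Gaussian free field on metric graphs \cite{DW}.

Let $(X_j)$ be a translation invariant Markov chain on a set of directed edges of $\bbZ^d$, in which each edge starts where the previous one ends. Assume that it visits each vertex finitely often. For $S\subset\bbZ^d$, let $G_S(e,f)$ be the expected number of $j\ge1$ such that $X_j=f$ and none of $X_1,\dots,X_j$ starts in $S$, given $X_0=e$. If $e$ starts at $v$, put $K(e,f)=G_{\{v\}}(e,f)^2$.

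\begin{lem}\label{lem:mart}
Suppose that $K\phi\le R\phi$ for some function $\phi$ bounded away from $0$ and $\infty$. Then $\pc(\bbZ^d)\le R/(1+R)$.
\end{lem}
\begin{proof}
Let $\sigma^2=1/p-1$ satisfy $\sigma^2R<1$. Give the directed edges independent Bernoulli$(p)$ states $\eta_e$. The set of vertices reachable from $0$ has the law of the usual cluster. Explore it one vertex at a time, revealing all edges leaving that vertex. Let $S_n$ be the explored set after $n$ steps.

We assign masses $M(e)$ to the revealed edges. Put $\Phi_n(f)=1$ for $f$ starting at $0$. For other $f$ starting outside $S_n$, put
\[\Phi_n(f)=\sum_eM(e)G_{S_n}(e,f).\]
When a vertex $v$ is explored at step $n+1$, each edge $g$ leaving it gets mass $M(g)=\Phi_n(g)\eta_g/p$, and $\Phi_\cdot(g)$ is frozen from then on. Decomposing at the last visit to $v$, we have
\[G_S(e,f)=G_{S\cup\{v\}}(e,f)+\sum_{g\text{ leaving }v}G_S(e,g)G_{S\cup\{v\}}(g,f)\]
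for $f$ starting outside $S\cup\{v\}$. Hence $(\Phi_n(f))_{n\ge1}$ is a martingale, with increments
\[\sum_{g\text{ leaving }v}\Phi_n(g)(\eta_g/p-1)G_{S_{n+1}}(g,f).\]
So $m_n(f)=\bbE\Phi_n(f)^2$ satisfies $m_n\le m_1+\sigma^2m_nK$. Each $m_n$ is summable. Summing against $\phi$ shows that $\sup_n\sum_fm_n(f)<\infty$.

Finally, let
\[N_n=\sum_eM(e)\,\bbP_e(\text{no $X_j$ with $j\ge1$ starts in }S_n).\]
The same decomposition shows that $(N_n)_{n\ge1}$ is a martingale, with variance at most $\sigma^2\sum_fm_n(f)$. Its mean is positive by transience, so its limit is positive with positive probability. If the cluster is finite, every edge with positive mass ends in the final explored set, and the limit is $0$.
\end{proof}

\begin{cor}\label{cor:pc}
Let $J_d=-\log(1-\pc(\bbZ^d))$. Then
\[J_3\le0.4267,\quad J_4\le0.2543,\quad J_5\le0.16211,\quad J_6\le0.119,\]
and $(2d-4)J_d\le1.028$ for all $d\ge7$.
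\end{cor}
\begin{proof}
For $d=3$ we use $\pc(\bbZ^3)\le2\sin(\pi/18)$, the threshold of the triangular lattice \cite{YW}. In the other cases Lemma~\ref{lem:mart} gives $J_d\le\log(1+R)$.

\emph{Dimensions $d\ge5$.} Take simple random walk, with Green function $g$ and return probabilities $p_{2n}(d)$. Put $g_d=g(0,0)$ and
\[B_d=\sum_xg(0,x)^2=\sum_{n\ge0}(2n+1)p_{2n}(d)=\int_0^\infty se^{-s}I_0(s/d)^d\md s.\]
For a neighbour $w$ of $0$, the Green function killed at $0$ is $g(w,x)-(1-1/g_d)g(0,x)$. Summing its square, we may take $\phi=1$ and
\[2dR=B_d/g_d^2+2(g_d-1)\le B_d.\]
The standard numerical values are $g_5=1.15630\ldots$, $B_5\le1.935$, $B_6\le1.5142$ and $B_8\le1.2891$; see \cite{HaS} for the evaluation of such integrals. They settle $d=5$ and $d=6$.

Now $p_{2n}(d)$ is the $2n$-th moment of an average of $d$ independent cosines. So it decreases in $d$ and is at most $(2n-1)!!/(2d)^n$. Thus $B_7\le B_6$, which settles $d=7$. The terms with $n\ge4$ contribute less than $0.026$ to $B_8$, so for $d\ge8$
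\[(2d-4)J_d\le\Big(1-\frac2d\Big)\Big(1.026+\frac3{2d}+\frac{15}{4d^2}+\frac{105}{8d^3}\Big)\le1.026.\]

\emph{Dimension $4$.} Allow the six \emph{horizontal} steps of $\bbZ^3\times\{0\}$ and the \emph{upward} step $(0,0,0,1)$, without immediate reversals. Give each step the weight $x=\sqrt{10}-3$, so that $1-x^2=6x$. The function equal to $1$ on upward edges and $1/(1+x)$ on horizontal ones is harmonic for these weights, and its Doob transform is a transient chain. Let $\Omega(e,f)$ be the total weight of the non-empty continuations of $e$ ending with $f$. It suffices to bound the largest eigenvalue of the $2\times2$ matrix obtained by summing $\Omega(e,f)^2$ over $f$ of each kind.

Let $s=1-(\cos k_1+\cos k_2+\cos k_3)/3$, and let $\langle\cdot\rangle$ denote the average over $k\in[-\pi,\pi]^3$. Decomposing on the first step, horizontal non-backtracking walks have Fourier transform
\[\chi=\frac{1-x^2}{1+5x^2-6x(1-s)}=\frac1{s+x}.\]
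Forbidding the first or the last step to be $-e$ multiplies it by $(1-xe^{-ik\cdot e})/(1-x^2)$. The squared modulus of this factor, averaged over the six directions, is
\[\beta=\frac{(1-x)^2+2xs}{36x^2}.\]

The two factors multiply when both ends are restricted, except at two edges in the layer of a horizontal $e$. At the reversal of $e$ the product formula exceeds $\Omega$ by $1/6$. At $e$ itself it falls short by $x/6$.

Summing over layers produces $\chi^2/(1-x^2\chi^2)=1/(s(s+2x))$. Watson's integral \cite{Wat} is $\langle1/s\rangle=1.51638\ldots$, and the series of return probabilities gives $\langle1/(s+2x)\rangle=0.8530\ldots$. Partial fractions then yield
\[\Big\langle\frac{\beta^j}{s(s+2x)}\Big\rangle\le2.044,\ 1.8052,\ 1.6373\qquad\text{for }j=0,1,2.\]
By convexity $\langle\chi\rangle\le1.185$, so $\Omega(e,e)\le(\langle\chi\rangle-1)/6\le0.031$. The two exceptional edges therefore lower the sum of squares by at least $1/36-0.001$.

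By Parseval's identity the matrix, with the upward kind first, is entrywise at most
\[\begin{pmatrix}2.044\,x^2&1.8052\cdot6x^2\\1.8052\,x^2&1.6373\cdot6x^2-0.02677\end{pmatrix}.\]
Its largest eigenvalue is below $0.2895$, and $\log1.2895\le0.2543$.
\end{proof}

\end{document}
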